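\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\normalfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace*{2mm} $\square$ \par \medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{An immunity phase for the stacked contact process \\ above six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 In the stacked contact process, hosts evolve as a contact process on~$\Z^d$ and carry an infection that passes to their offspring and to their neighbors.
 Lanchier and Zhang conjectured that, contrary to the mean-field prediction, a barely supercritical host population cannot sustain the infection, however large the infection rate.
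 We prove this conjecture in every dimension~$d \geq 7$, for every range of interaction and every positive recovery rate.
 The infection disappears exponentially fast, even when it is transmitted instantaneously.
 The proof needs mean-field bounds on the two-point function of the critical contact process.
 We establish these for every range when~$d \geq 7$, using the sharp Hausdorff--Young inequality in place of the lace expansion.
\end{abstract}


\section{Introduction}
\label{sec:intro}

The stacked contact process of Court, Blythe and Allen~\cite{CBA} describes a population of hosts together with an infection that can only live inside these hosts.
In the configuration~$\xi_t : \Z^d \to \{0, 1, 2 \}$, each site is empty~(0), holds a healthy host~(1) or holds an infected host~(2).
Given an integer range~$L \geq 1$, the neighbors of~$x$ are the sites of~$x + \mathcal N$, where
$$ \mathcal N \ := \ \{y \in \Z^d : 0 < \|y \| \leq L \} $$
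and~$\| \cdot \|$ is the supremum norm.
Writing~$f_j$ for the proportion of neighbors in state~$j$, a site flips as follows:
$$ \begin{array}{rclcrcl}
   0 \ \to \ j & \hbox{at rate} & \lambda_1 f_j & \qquad & j \ \to \ 0 & \hbox{at rate} & 1 \qquad (j = 1, 2) \vspace*{2pt} \\
   1 \ \to \ 2 & \hbox{at rate} & \lambda_2 f_2 & \qquad & 2 \ \to \ 1 & \hbox{at rate} & \delta. \end{array} $$
We call~$\lambda_1$ the birth rate, $\lambda_2$ the infection rate and~$\delta$ the recovery rate.
The nearest neighbor model of~\cite{CBA, FL} is obtained by taking for~$\mathcal N$ the~$2d$ unit vectors instead.

The occupied sites form a basic contact process with birth rate~$\lambda_1$, whose critical value we denote by~$\lambda_c$.
The infection is said to persist if~$\liminf_{t \to \infty} P (\xi_t (0) = 2) > 0$ when all sites are initially infected, and we let
$$ \lambda_2^* (\lambda_1, \delta) \ := \ \inf \,\{\lambda_2 : \hbox{the infection persists} \}, \qquad
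   \lambda_1^{\star} (\delta) \ := \ \inf \,\{\lambda_1 : \lambda_2^* (\lambda_1, \delta) < \infty \}. $$
We always assume that~$\delta > 0$, since otherwise all hosts remain infected. \medskip

\noindent {\bf The immunity conjecture} --
Lanchier and Zhang~\cite{LZ} proved that~$\lambda_2^*$ is positive, that~$\lambda_1^{\star} (\delta) \leq (1 + \delta) \lambda_c$, and that~$\lambda_1^{\star} (\delta)$ is bounded uniformly in~$\delta$.
In the mean-field model, the infection persists exactly when~$\lambda_2 (1 - 1 / \lambda_1) > \delta$, and they showed that this condition also gives persistence on the lattice once~$L$ is large.
Mean-field theory thus predicts that any surviving host population can sustain a sufficiently contagious infection.
Lanchier and Zhang conjectured that this is false on the lattice:
\begin{equation}
\label{eq:conjecture}
  \lambda_1^{\star} (\delta) \ > \ \lambda_c.
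\end{equation}
In words, there should be an interval of birth rates for which the hosts survive but are immune, as a population, at every infection rate.
Later work on the model and its variants~\cite{FL, Ma} deals with other questions and, as far as we know, \eqref{eq:conjecture} has not been proved for any~$d$, $L$ or~$\delta$.

Immunity regions are known for the contact process on dynamical percolation~\cite{LR, HUVV, DM}, where the environment is a product measure with a prescribed update speed.
The situation here is different.
As~$\lambda_1 \downarrow \lambda_c$ the hosts become rare, but a typical host still has relatives among its neighbors, and the correlation time of the environment diverges.
The enhancement method of~\cite{AG} does not apply directly either, because reinfection is a nonlocal function of the graphical representation. \medskip

\noindent {\bf Main result} --
We prove the conjecture above six dimensions, with no restriction on the range or the recovery rate.
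The value~$\lambda_2 = \infty$, for which the infection spreads at once through a connected set of hosts, is allowed; see Section~\ref{sec:graphical}.
\begin{theorem} --
\label{th:immunity}
 Let~$d \geq 7$ and~$L \geq 1$.
 There is~$c = c (d, L) > 0$ such that, whenever~$\delta > 0$ and
 $$ \lambda_1 \ \leq \ \lambda_c + c \,(\delta \wedge 1)^{16d + 8}, $$
 we have, for every~$\lambda_2 \in [0, \infty]$ and every initial configuration,
 $$ P (\xi_t (x) = 2) \ \leq \ \exp (3 - c \,(\delta \wedge 1)^8 \,t) \quad \hbox{for all} \quad (x, t) \in \Z^d \times \R_+. $$
 In particular, \eqref{eq:conjecture} holds.
 The same is true for the nearest neighbor model when~$d$ is large enough.
\end{theorem}
Together with~\cite{LZ}, this shows that the width~$\lambda_1^{\star} (\delta) - \lambda_c$ of the immunity phase lies between two powers of~$\delta$ as~$\delta \to 0$.
We have not tried to optimize the exponents.
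We do not settle the conjecture for~$d \leq 6$. \medskip

\noindent {\bf Critical hosts} --
Theorem~\ref{th:immunity} is the combination of the next two theorems.
Let~$\tau_t (x)$ be the probability that~$x$ is occupied at time~$t$ for the basic contact process started from one host at the origin, and consider the condition
\begin{equation}
\label{eq:H}
  \|\tau_t \|_1 \leq C \quad \hbox{and} \quad \|\tau_t \|_{\infty} \leq C (1 + t)^{- \alpha} \quad \hbox{for all~$t \geq 0$ when~$\lambda_1 = \lambda_c$}.
\end{equation}
\begin{theorem} --
\label{th:criterion}
 If~\eqref{eq:H} holds for some~$C < \infty$ and~$\alpha > 3$, then so does the conclusion of Theorem~\ref{th:immunity}.
\end{theorem}
The idea is that an ancestral line of critical hosts has many cut points, at which a host recovers and founds a family that never comes into contact with the rest of its relatives.
To get around these points, the infection must repeatedly pass between hosts with no recent common ancestor.
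We show that any fixed number of suitably selected contacts of this kind has a multiplicative cost.
This gives faster than polynomial decay at~$\lambda_c$, which is enough for a block construction.
The exponent~3 appears because two critical families that live for a time~$t$ have about~$t^{3 - \alpha}$ contacts.
It reflects a real change of geometry, since independent super-Brownian motions do collide when~$d \leq 5$~\cite{BEP}.

Van der Hofstad and Sakai~\cite{HS} proved~\eqref{eq:H} with~$\alpha = d/2$ for~$d > 4$ and~$L$ larger than an unspecified constant.
The next theorem removes the restriction on the range.
\begin{theorem} --
\label{th:two-point}
 For all~$d \geq 7$ and~$L \geq 1$, condition~\eqref{eq:H} holds with~$\alpha = 3.03$.
 For the nearest neighbor model, it holds with~$\alpha = 4$ when~$d$ is large enough.
\end{theorem}
In particular, the triangle diagram~$\int_0^{\infty} \int_0^t (\tau_t * \tau_{t - s} * \tau_s)(0) \,ds \,dt$, which governs mean-field critical behavior~\cite{BW, HS}, is finite at~$\lambda_c$ for every range when~$d \geq 7$.
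Sakai~\cite{S} obtained the triangle condition from the lace expansion for large~$L$, and for the nearest neighbor model with large~$d$.
For oriented percolation on the body-centered cubic lattice it is known for~$d \geq 9$~\cite{CHK}.
Like the proofs in~\cite{DP, DMPS} for other models, ours replaces the lace expansion by a bootstrap between a convolution inequality and its approximate reverse.
The new ingredient is Beckner's inequality~\cite{B}, which gives the decay with explicit constants and requires no spatial moments.
Sharp inequalities of this type were used in~\cite{BC} to quantify how convolution spreads out a density.


\section{Graphical representation and ancestral lines}
\label{sec:graphical}

From now on we write~$\lambda = \lambda_1$, and we let~$J (x) = \lambda / |\mathcal N|$ for~$x \in \mathcal N$ and~$J (x) = 0$ otherwise.
The process is built from independent Poisson processes: death marks at rate one and recovery marks at rate~$\delta$ at each site, and birth arrows at rate~$\lambda / |\mathcal N|$ and infection arrows at rate~$\lambda_2 / |\mathcal N|$ from each site to each of its neighbors.

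An {\bf open path} moves forward in time, may follow birth arrows, and avoids death marks.
Let~$\eta_t^{B, s}$ be the set of sites reached at time~$t$ by open paths from~$B \times \{s \}$.
We drop the braces when~$B$ is a singleton, and the index~$s$ when~$s = 0$.
Then~$\tau_t (x) = P (x \in \eta_t^0)$, and we set
$$ m (t) := \|\tau_t \|_1 = E \,|\eta_t^0|, \qquad A := \sup_{t \geq 0} \,m (t) \geq 1, \qquad \theta (t) := P (\eta_t^0 \neq \varnothing). $$
We use the following standard facts; see~\cite{Li} for background.
\begin{itemize}
\item If~$p_t$ is the law at time~$t$ of the random walk with jump rates~$J$, then
\begin{equation}
\label{eq:basic}
  \tau_{s + t} \ \leq \ \tau_s * \tau_t \qquad \hbox{and} \qquad \tau_t \ \leq \ e^{(\lambda - 1) t} \,p_t.
\end{equation}
\item The mean~$m (t)$ is continuous in~$(\lambda, t)$ and nondecreasing in~$\lambda$.
 It tends to zero as~$t \to \infty$ when~$\lambda < \lambda_c$~\cite{BG, AJ}.
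 At~$\lambda_c$ we have~$m (t) \geq 1$ for all~$t$, since otherwise continuity and~\eqref{eq:basic} would give extinction above~$\lambda_c$.
\item The law of the open paths is invariant under time reversal.
 In particular, $\theta (t)$ is also the probability that an open path of duration~$t$ ends at a given point.
\item (BK inequality~\cite{BK, BG}.) The probability that several prescribed connections are realized by open paths that are disjoint, except possibly at their endpoints, is at most the product of their probabilities.
\end{itemize}

Given the initial set of hosts, each occupied space-time point~$w = (x, t)$ has an {\bf ancestral line}, found by following the host back to its birth, then following its parent, and so on.
This is the invasion path of~\cite{LZ}.
We write~$\gamma_w (s)$ for the point of this line at time~$s \leq t$, and say that~$w$ descends from~$\gamma_w (s)$.
Ancestral lines are open paths, and two lines that meet agree at all earlier times.
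Hence two lines that differ at time~$s$ are disjoint from time~$s$ on.
This gives the following version of the tree-graph bound of~\cite{AN}.
Let
$$ \psi_t (v) \ := \ \sum_x P (x, x + v \in \eta_t^0) \qquad \hbox{and} \qquad G \ := \ \int_0^{\infty} \tau_u * \tau_u * J \,du. $$
\begin{lemma} --
\label{lem:pair}
 We have~$\psi_t (v) \leq 2 A \,G (v)$ for all~$v \neq 0$, and~$E \,|\eta_t^0|^2 \leq A + 2 \lambda A^3 t$.
\end{lemma}
\begin{proof}
 The ancestral lines of two distinct sites of~$\eta_t^0$ separate at a birth arrow~$y \to y'$ at some time~$t - u$.
 The origin is connected to~$(y, t - u)$, and disjoint open paths lead from~$y$ and~$y'$ to the two sites, in one of two orders.
 Integrating over the arrow and using the BK inequality,
 $$ \psi_t (v) \ \leq \ 2 \int_0^t m (t - u) \,(\tau_u * \tau_u * J)(v) \,du \quad \hbox{for} \quad v \neq 0. $$
 The first claim follows, and the second is obtained by summing over~$v$.
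\end{proof}

A {\bf contact path} is a finite sequence of segments~$\{x_i \} \times [t_i, t_{i + 1}]$, with~$t_i \leq t_{i + 1}$ and~$x_{i + 1} - x_i \in \mathcal N$, all of whose points are occupied and carry no recovery mark.
Tracing an infection back to its source shows that, for every finite~$\lambda_2$,
\begin{equation}
\label{eq:contact}
  \xi_t (x) = 2 \quad \hbox{implies that there is a contact path from time zero to~$(x, t)$}.
\end{equation}
When~$\lambda_2 = \infty$, the infected points are by definition the endpoints of contact paths from the initially infected sites, so~\eqref{eq:contact} still holds.
Contact paths do not involve the infection arrows.
They remain contact paths when initial hosts or birth arrows are added and when recovery marks are erased.
We may therefore assume that~$\delta \leq 1$.


\section{Cut points in a critical family}
\label{sec:cut}

In this section, $\lambda = \lambda_c$ and~\eqref{eq:H} holds with~$3 < \alpha \leq 4$, the upper bound being no loss of generality.
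The constants~$c, C$ may change from line to line, but never depend on~$\delta \in (0, 1]$ or on the scale~$K$ introduced below.
We write~$\eta_t = \eta_t^0$.

Two sets of sites {\bf touch} if their distance is at most~$L$.
Let~$\sigma_v$ be the first time at which~$\eta_t^0$ and~$\eta_t^v$ touch, and let
$$ g (v) \ := \ \sup_{t \geq 0} \,E \,(|\eta_t^0| \,; \,\sigma_v \leq t) \ \leq \ A. $$
\begin{lemma} --
\label{lem:touch}
 We have~$\sum_{v \neq 0} G (v) \,g (v) < \infty$.
\end{lemma}
\begin{proof}
 By~\eqref{eq:H},
 $$ \|\tau_s * G \|_{\infty} \ \leq \ C \int_0^{\infty} (1 + \max (s, u))^{- \alpha} \,du \ \leq \ C (1 + s)^{1 - \alpha}. $$
 In particular~$G$ is bounded, so only the terms with~$\|v \| > L$ matter.
 For such~$v$, the two families use different marks up to time~$\sigma_v$, and hence evolve until then as independent contact processes.
 Births that make them touch occur at a rate of at most~$2 \lambda$ times the number of pairs~$(x, y) \in \eta_s^0 \times \eta_s^v$ with~$\|x - y \| \leq 2L$, and such a birth at most doubles~$|\eta_s^0|$.
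 By the strong Markov property,
 $$ g (v) \ \leq \ A \,E \,(|\eta_{\sigma_v}^0| \,; \,\sigma_v < \infty) \ \leq \
    4 \lambda A \int_0^{\infty} \sum_{\|x - y \| \leq 2L} E \,(|\eta_s| \,; \,x \in \eta_s) \,\tau_s (y - v) \,ds. $$
 Multiplying by~$G (v)$, summing, and using Lemma~\ref{lem:pair}, we get
 $$ \sum_{\|v \| > L} G (v) \,g (v) \ \leq \ C \int_0^{\infty} E \,|\eta_s|^2 \,\|\tau_s * G \|_{\infty} \,ds \ \leq \ C \int_0^{\infty} (1 + s)^{2 - \alpha} \,ds, $$
 which is finite because~$\alpha > 3$.
\end{proof}

Fix a positive integer~$K$.
A recovery mark~$(x, s)$ with~$x \in \eta_s$ and~$K \leq s \leq 2K$ is a {\bf cut point} if
\begin{equation}
\label{eq:split}
  X_t \ := \ \eta_t^{x, s} \qquad \hbox{and} \qquad Y_t \ := \ \eta_t^{\eta_s \setminus \{x \}, s}
\end{equation}
do not touch at any time~$t \in [s, 3K]$.
A site of~$\eta_{3K}$ is {\bf exposed} if there is no cut point for which it belongs to~$X_{3K}$.
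The next lemma explains how cut points stop the infection.
\begin{lemma} --
\label{lem:block}
 Suppose that a contact path runs from time~$K$ to a point~$(y', 3K)$ and that all its points~$(x, t)$ satisfy~$x \in \eta_t$.
 If~$y, y' \in \eta_{3K}^{v, 2K}$ for some~$v \in \eta_{2K}$, then~$y$ is exposed.
\end{lemma}
\begin{proof}
 Consider any cut point~$(x, s)$.
 For~$s \leq t \leq 3K$, the sets in~\eqref{eq:split} form a partition of~$\eta_t$.
 The path avoids the recovery mark, so it is in~$Y_s$ at time~$s$.
 It cannot leave~$Y_t$ along a segment, which has no death mark, nor by stepping to a neighbor, because~$X_t$ and~$Y_t$ do not touch.
 Hence~$y' \in Y_{3K}$.
 This forces~$v \in Y_{2K}$, and therefore~$y \in Y_{3K}$.
\end{proof}
\begin{lemma} --
\label{lem:exposed}
 There is~$C_0 < \infty$ such that the expected number of exposed sites is at most~$1/2$ for all~$K \geq C_0 / \delta$.
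\end{lemma}
\begin{proof}
 Let~$\ep := 1 / (8A)$ and~$V_s (x) := \sum_{y \in \eta_s \setminus \{x \}} g (y - x)$.
 Define a process~$\zeta_t \subset \eta_t$ that starts from~$\{0 \}$ and follows the birth arrows and death marks, with one additional rule:
 a site~$x \in \zeta_{s-}$ is removed at a recovery mark~$(x, s)$ if~$s \in [K, 2K]$ and~$V_s (x) \leq \ep$.
 Call such a mark a removal.
 The expected number of removals is
 $$ \kappa \ = \ \delta \int_K^{2K} E \,|\{x \in \zeta_s : V_s (x) \leq \ep \}| \,ds \ < \ \infty. $$
{\bf There are few removals} --
 Given the past at a removal~$(x, s)$, the set~$X_{3K}$ in~\eqref{eq:split} has mean size~$m (3K - s) \geq 1$.
 Since~$Y_t$ is the union of the~$\eta_t^{y, s}$ over~$y \in \eta_s \setminus \{x \}$, the event that~$(x, s)$ is not a cut point contributes at most~$V_s (x) \leq \ep$ to this mean.
 Therefore
\begin{equation}
\label{eq:removals}
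  E \sum_{\substack{\text{removals that} \\ \text{are cut points}}} |X_{3K}| \ \geq \ (1 - \ep) \,\kappa \qquad \hbox{and} \qquad
  E \sum_{\substack{\text{other} \\ \text{removals}}} |X_{3K}| \ \leq \ \ep \kappa.
\end{equation}
 After a removal we have~$\zeta_t \subset Y_t$, so the families founded at later removals are contained in~$Y_t$.
 The sets in the first sum are thus disjoint subsets of~$\eta_{3K}$.
 It follows that~$(1 - \ep) \,\kappa \leq A$, so~$\kappa \leq 2A$. \smallskip \\
{\bf Most hosts can be removed} --
 By Lemma~\ref{lem:touch}, we can fix~$R$ such that
 $$ 2 e A \sum_{\|v \| > R} G (v) \,g (v) \ \leq \ \ep^2. $$
 Fix~$s$ and let~$Q = x + [-R, R]^d$.
 Let~$\mathcal E_x$ be the event that, during~$(s, s + 1]$, no birth arrow has an endpoint in~$Q$, every site of~$Q \setminus \{x \}$ has a death mark, and~$x$ has no death or recovery mark.
 Its probability is at least some~$\rho > 0$ that does not depend on~$\delta \leq 1$.
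 Let~$V' (x)$ be the sum of~$g (y - x)$ over the sites~$y$ reached at time~$s + 1$ from~$\eta_s \times \{s \}$ by open paths avoiding~$Q$.
 The triple~$(\eta_s, \zeta_s, V' (x))$ is independent of the marks that determine~$\mathcal E_x$.
 A host at~$x$ lives through~$(s, s + 1]$ with probability~$e^{-1}$, so Lemma~\ref{lem:pair} gives
 $$ E \sum_{x \in \eta_s} V' (x) \ \leq \ e \sum_{\|v \| > R} \psi_{s + 1} (v) \,g (v) \ \leq \ \ep^2. $$
 Hence the expected number of~$x \in \zeta_s$ with~$V' (x) > \ep$ is at most~$\ep$.
 If~$x \in \zeta_s$ and~$\mathcal E_x$ occurs, then~$x \in \zeta_{s + 1}$ and~$V_{s + 1} (x) = V' (x)$.
 We deduce that
 $$ 2A \ \geq \ \kappa \ \geq \ \delta \rho \int_K^{2K - 1} (E \,|\zeta_s| - \ep) \,ds. $$
{\bf Conclusion} --
 Take~$C_0 = 2 + 2A / (\rho \ep)$.
 The last display forces~$E \,|\zeta_s| \leq 2 \ep$ for some~$s \leq 2K$, so~$E \,|\zeta_{3K}| \leq 2A \ep$.
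 An open path from the origin to a site of~$\eta_{3K} \setminus \zeta_{3K}$ must go through a removal, and if the site is exposed, this removal is not a cut point.
 By~\eqref{eq:removals}, the expected number of exposed sites is at most~$2A \ep + \ep \kappa \leq 1/2$.
\end{proof}

We also need polynomial decay of the survival probability.
Its exact order~$1/t$ is known for large~$L$~\cite{HH}.
A weaker bound follows from Lemma~\ref{lem:exposed} by a change of measure in the spirit of~\cite{N}.
\begin{lemma} --
\label{lem:survival}
 We have~$\theta (t) \leq C t^{-1/2}$ for all~$t \geq 1$.
\end{lemma}
\begin{proof}
 Treating the recovery marks as deaths gives a contact process with death rate~$1 + \delta$, whose law we denote by~$P'$.
 By Lemma~\ref{lem:block} with~$y = y'$, every site that it occupies at time~$3K$ is exposed.
 Lemma~\ref{lem:exposed} with~$K = \lceil C_0 / \delta \rceil$ and submultiplicativity of the mean size give~$P' (\eta_t \neq \varnothing) \leq 2 e^{- c \delta t}$.

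 Let~$D$ be the number of deaths by time~$t$ and~$S = \int_0^t |\eta_s| \,ds$.
 For trajectories on~$[0, t]$,
 $$ \ln \,(dP' / dP) \ = \ D \ln (1 + \delta) - \delta S \ \geq \ - \delta \,|D - S| - \delta^2 S. $$
 Under~$P$ we have~$E \,(D - S)^2 = E S \leq At$.
 By Markov's inequality, the right-hand side is at least~$-2$ outside an event of probability at most~$2A \delta^2 t$.
 Thus~$\theta (t) \leq 2 e^{2 - c \delta t} + 2A \delta^2 t$.
 Since~$\theta$ does not depend on~$\delta$, we may choose~$\delta = t^{-3/4}$.
\end{proof}


\section{Proof of Theorem~\ref{th:criterion} (extinction of the infection)}
\label{sec:extinction}

We keep the assumptions of Section~\ref{sec:cut}, but now start with every site occupied.
Fix an integer~$M$ such that~$(\alpha - 3) M \geq 16d + 8$.
For a large integer~$K \geq C_0 / \delta$, let
$$ r := \lceil \ln^2 K \rceil, \qquad W := K r^2, \qquad T := K^8, $$
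and consider the nested boxes
$$ \begin{array}{rcl}
   B_1 & := & [- T^2, T^2]^d \times [3T, 4T], \vspace*{2pt} \\
   B_2 & := & [- 2T^2, 2T^2]^d \times [2T, 4T], \vspace*{2pt} \\
   B_3 & := & [- 3T^2, 3T^2]^d \times [0, 4T]. \end{array} $$
The box~$B_3$ contains at most~$C K^{16d + 8}$ integer points.
A {\bf crossing} is a contact path that ends in~$B_1$, stays within distance~$L$ of~$B_2$, and starts either at time~$2T$ or at a site outside~$[- 2T^2, 2T^2]^d$.
Our goal is to show that crossings are unlikely.
All limits as~$K \to \infty$ are uniform over~$\delta \in [C_0 / K, 1]$.

Let~$\mathcal S$ be the event that no open path contained in~$B_3$ moves a distance~$r$ or more within a time interval~$[n, n + 1]$ with~$n$ an integer.
Such a path would follow~$j = \lceil r / L \rceil$ consecutive birth arrows, so
\begin{equation}
\label{eq:slow}
  P (\mathcal S^c) \ \leq \ C K^{16d + 8} \,\lambda^j / j! \ \to \ 0 \quad \hbox{as} \quad K \to \infty.
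\end{equation}
For large~$K$ we have~$4Tr + 2L < T^2$.
On~$\mathcal S$, every open path that ends by time~$4T$ within distance~$L$ of~$B_2$ is then contained in~$B_3$.
Consequently, the event
$$ \mathcal B \ := \ \mathcal S^c \cup \{\hbox{there is a crossing} \} $$
is determined by the marks in~$B_3$. \medskip

\noindent {\bf Selecting contacts} --
Assume that~$\mathcal S$ occurs and consider a crossing.
Read it backward in time, replace each of its points~$(x, t)$ by the ancestor at time~$\lfloor t \rfloor$, and erase consecutive repetitions.
We call the resulting finite sequence the {\bf skeleton}, and refer to integer times as levels.
Each step of the skeleton either goes one level down an ancestral line, or is a {\bf jump} between two occupied points of the same level at distance at most~$2r + L \leq 3r$.
Let~$z$ be the first point of the skeleton and~$n_0$ its level.
A jump from~$w$ to~$w'$ at level~$n$ is {\bf long} if
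$$ \gamma_{w'} (n - K) \ \neq \ \gamma_w (n - K). $$
We explore the skeleton in order, as long as its level is at least~$n_0 - W$.
A long jump from~$w$ to~$w'$ at level~$n$ is {\bf selected} unless
\begin{equation}
\label{eq:select}
  \begin{array}{l}
  \gamma_{w'} (n - K) = \gamma_{w''} (n - K) \ \ \hbox{for some endpoint~$w''$} \vspace*{2pt} \\
  \hbox{of a previously selected jump whose level is at most~$n + K$}. \end{array}
\end{equation}
The rule has the following two consequences.
\begin{itemize}
\item[(a)] Every explored point, say at level~$n$, has the same ancestor at level~$n - K$ as~$z$ or as an endpoint of one of the jumps selected so far.
\item[(b)] If an explored long jump has level~$n$, then some selected jump has its level in~$[n, n + K]$.
\end{itemize}
Indeed, (b) is immediate, and (a) is preserved by each kind of step: downward steps, jumps that are not long, selected jumps, and long jumps satisfying~\eqref{eq:select}.
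The next two lemmas deal with crossings that have few and many selected jumps, respectively.
\begin{lemma} --
\label{lem:few}
 The probability that~$\mathcal S$ occurs and some crossing has fewer than~$M$ selected jumps tends to zero as~$K \to \infty$.
\end{lemma}
\begin{proof}
 By~(a), all explored points are within distance~$M (2 (W + K) r + 3r) < T^2 / 2$ of~$z$ in space.
 Also~$n_0 - W > 2T$.
 The exploration therefore does not reach the starting point of the crossing, which must cover the whole time interval~$[n_0 - W, n_0]$.
 By~(b), the levels of the explored long jumps lie in fewer than~$M$ intervals of~$K + 1$ levels each.
 Since~$W = K r^2$, for large~$K$ there is an integer~$t_0$ such that~$[t_0, t_0 + 3Kr] \subset [n_0 - W, n_0]$ contains no such level.

 Set~$t_j = t_0 + 3Kj$, let~$\gamma$ be the ancestral line of the first skeleton point at level~$t_r$, and write~$\gamma (t_j) = (y_j, t_j)$.
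 As there are no long jumps, each skeleton point at a level~$n \in [t_0, t_r]$ descends from~$\gamma (n - K)$.
 Hence each point of the crossing at a time~$t \in [t_0, t_r]$ descends from~$\gamma (\lfloor t \rfloor - K)$.

 Fix~$j < r$.
 During~$[t_j + K, t_{j + 1}]$ the crossing stays in the family~$\eta_t^{y_j, t_j}$.
 Its points at time~$t_{j + 1}$ descend from~$\gamma (t_j + 2K)$, and so does~$(y_{j + 1}, t_{j + 1})$.
 By Lemma~\ref{lem:block}, the site~$y_{j + 1}$ is exposed for the family founded at~$(y_j, t_j)$.

 For given sites and a given~$t_0$, these~$r$ events depend on disjoint time intervals.
 By Lemma~\ref{lem:exposed}, the expected number of such sequences~$y_1, \ldots, y_r$ for a given~$(y_0, t_0)$ is at most~$2^{-r}$.
 The probability in the statement is therefore at most~$C K^{16d + 8} \,2^{-r}$, which tends to zero.
\end{proof}
\begin{lemma} --
\label{lem:many}
 The probability that~$\mathcal S$ occurs and some crossing has at least~$M$ selected jumps tends to zero as~$K \to \infty$.
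\end{lemma}
\begin{proof}
 Let the first~$M$ selected jumps go from~$w_i$ to~$w_i'$ at levels~$n_1 \geq \cdots \geq n_M$.
 Call~$z$ and the~$w_i, w_i'$ the marked points.
 We encode their genealogy in a graph of bounded size and then use a union bound. \smallskip \\
{\bf The graph} --
 Let~$T' = \lfloor T / (2M + 1) \rfloor$.
 The number of distinct ancestors of the marked points at level~$i T'$ is nondecreasing in~$i = 0, \ldots, 2M + 1$ and lies between~1 and~$2M + 1$.
 So there is~$n_* \in \{T', \ldots, (2M + 1) T' \}$ such that this number has the same value~$k$ at levels~$n_*$ and~$n_* - T'$.

 Let~$F$ be the forest formed by the marked points and their ancestors at levels~$n \geq n_*$, where the children of a point are the points of~$F$ one level above that descend from it.
 It has~$k$ roots, all at level~$n_*$.
 The depth of a point is~$n_0$ minus its level.
 A branch point is a point with at least two children, and it is always counted with multiplicity equal to its number of children minus one.
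 All leaves are marked, so there are at most~$2M$ branch points.

 Add to~$F$ a link between~$w_i$ and~$w_i'$ for each~$i$.
 By~(a), the point~$w_i$ is joined in~$F$, within depth~$W + K$, to~$z$ or to an endpoint of an earlier link.
 For~$W + K \leq s \leq n_0 - n_*$, the part of the graph at depth at most~$s$ is therefore connected, and its number of independent cycles is
\begin{equation}
\label{eq:rank}
  M + 1 - |\{\hbox{points of~$F$ at depth~$s$} \}| \ = \ \nu - |\{\hbox{branch points at depth} > s \}|,
\end{equation}
 where~$\nu := M + 1 - k$.

 Now keep as vertices only the marked points, the roots, the branch points and the children of branch points.
 The paths of~$F$ between consecutive vertices become edges, called strands.
 The length~$|e|$ of a strand is its duration, and links have length zero.
 This gives a connected multigraph~$H$ with at most~$10M + 2$ vertices and~$12M$ edges, and with~$\nu$ independent cycles. \smallskip \\
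{\bf Every cycle has length greater than~$K$} --
 A cycle contains a link, since~$F$ is a forest.
 Let~$i$ be the largest index of its links, and follow the cycle from~$w_i'$ away from that link.
 It runs in~$F$ until it enters a link at some point~$w$, which is either~$w_i$ or an endpoint of an earlier link.
 If the cycle had length at most~$K$, it would stay between levels~$n_i - K$ and~$n_i + K$.
 Then~$w$ would have level at most~$n_i + K$ and the same ancestor as~$w_i'$ at level~$n_i - K$.
 So jump~$i$ would either fail to be long or satisfy~\eqref{eq:select}, a contradiction. \smallskip \\
{\bf A spanning tree} --
 Choose a spanning tree of~$H$ of minimal total length, and let~$e_1, \ldots, e_{\nu}$ be the remaining edges, in order of decreasing length.
 By minimality, $e_i$ is a longest edge of the cycle that it forms with the tree.
 This cycle has length at most~$12M |e_i|$, so
\begin{equation}
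\label{eq:long-1}
  |e_i| \ \geq \ K / (12M) \quad \hbox{for} \quad i = 1, \ldots, \nu.
\end{equation}
 Let~$s_1 \geq \cdots \geq s_h$ be the depths of the branch points that are deeper than~$2W$.
 By~\eqref{eq:rank}, we have~$h \leq \nu$.
 We claim that
\begin{equation}
\label{eq:long-2}
  |e_i| \ \geq \ s_i / (24M) \quad \hbox{for} \quad i = 1, \ldots, h.
\end{equation}
 Otherwise, the cycles formed by~$e_i, \ldots, e_{\nu}$ all have length less than~$s_i / 2$.
 Each contains a link, so they lie at depth less than~$W + s_i / 2 < s_i$.
 These are~$\nu - i + 1$ independent cycles, whereas~\eqref{eq:rank} with~$s = s_i - 1$ allows at most~$\nu - i$. \smallskip \\
{\bf The union bound} --
 Fix~$z$, the level~$n_*$, the graph~$H$ with its marking, and the levels of all vertices, among those that can arise as above.
 These data suffice to choose the spanning tree.
 On~$\mathcal S$, the endpoints of a link or of a strand of length one are at distance at most~$3r$.
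 The longer strands do not start at branch points, so they are disjoint open paths.
 By the choice of~$n_*$, the roots are also reached by~$k$ disjoint open paths of duration~$T'$.
 By the BK inequality, given positions of the vertices are realized with probability at most
 $$ \theta (T')^k \prod_{e \in H} f_e (\hbox{displacement along~$e$}), $$
 where~$f_e = \tau_{|e|}$ if~$|e| \geq 2$, and~$f_e$ is the indicator of~$[-3r, 3r]^d$ otherwise.

 To sum over positions, bound the factor of each~$e_i$ by its supremum, and then sum out the vertices of the spanning tree from its leaves toward~$z$.
 Each edge of the tree contributes~$\|f_e \|_1 \leq C r^d$.
 Lemma~\ref{lem:survival} gives~$\theta (T') \leq C K^{-4} \leq C K^{- \alpha}$.
 Using~\eqref{eq:H}, \eqref{eq:long-1} and~\eqref{eq:long-2}, the sum is at most
 $$ C r^{12Md} \,K^{- \alpha k} \,K^{- \alpha (\nu - h)} \,(s_1 \cdots s_h)^{- \alpha}. $$
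 Next we sum over levels.
 They are determined by the levels of the~$M$ links and of the at most~$2M$ branch points.
 There are at most~$2W + 1$ choices for each link and for each branch point of depth at most~$2W$, while each deeper branch point contributes~$\sum_{s > 2W} s^{- \alpha} \leq C W K^{- \alpha}$.
 Finally, there are boundedly many choices for~$H$ and~$n_*$, and at most~$C K^{16d + 8}$ for~$z$.
 Since~$k + \nu = M + 1$, the probability in the statement is at most
 $$ C K^{16d + 8} \,r^{12Md} \,W^{3M} \,K^{- \alpha (M + 1)} \ \leq \ C r^{12Md + 6M} \,K^{- \alpha} $$
 by the choice of~$M$.
 This tends to zero.
\end{proof}

\noindent {\bf Block construction} --
We conclude with a percolation argument of the type used in~\cite{BGS} and~\cite[Section~4]{LZ}.
Fix~$\ep_0 > 0$ such that~$3^{d + 1} \,\ep_0^{1 / 9^{d + 1}} \leq e^{-1}$.
By~\eqref{eq:slow} and Lemmas~\ref{lem:few}--\ref{lem:many}, there is~$C_1 \geq C_0$ such that~$P (\mathcal B) \leq \ep_0 / 2$ when~$K = \lceil C_1 / \delta \rceil$.
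Now add birth arrows so as to raise the birth rate to
\begin{equation}
\label{eq:raise}
  \lambda_1 \ = \ \lambda_c + c \,K^{- 16d - 8}.
\end{equation}
For small~$c$, the probability that a new arrow falls in~$B_3$ is at most~$\ep_0 / 2$.
Hence~$P (\mathcal B) \leq \ep_0$ at this birth rate.

Declare~$(v, n) \in \Z^d \times \Z_+$ to be {\bf bad} if the translate of~$\mathcal B$ by~$(2T^2 v, nT)$ occurs, where the hosts are restarted from the fully occupied configuration at time~$nT$.
These restarted hosts include the actual ones, whatever the initial configuration.
Sites at mutual distance at least~5 are bad independently, and any~$j$ sites include at least~$j / 9^{d + 1}$ such sites.
Consider self-avoiding paths whose steps have supremum norm one.
The probability that such a path of~$j$ bad sites starts at a given site is at most
$$ 3^{(d + 1) j} \,\ep_0^{j / 9^{d + 1}} \ \leq \ e^{-j}. $$

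The translates of~$B_1$ cover~$\Z^d \times [3T, \infty)$.
If a contact path from time zero visits one of them, then it contains a translated crossing, so the corresponding site is bad.
A contact path from time zero to~$(x, t)$ with~$t \geq 3T$ thus yields a path of bad sites from the block of~$(x, t)$, in layer~$\lfloor t / T \rfloor - 3$, to layer zero.
This path has at least~$t / T - 3$ sites.
By~\eqref{eq:contact},
$$ P (\xi_t (x) = 2) \ \leq \ \exp (3 - t / T), $$
which is trivial for~$t < 3T$.
By the monotonicity of contact paths, the same bound holds for all birth rates below~\eqref{eq:raise}.
Since~$T = K^8$ and~$K \leq C / \delta$, Theorem~\ref{th:criterion} follows.


\section{Proof of Theorem~\ref{th:two-point} (the critical two-point function)}
\label{sec:two-point}

This section only concerns the basic contact process, and does not use Sections~\ref{sec:cut}--\ref{sec:extinction}.
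Let
$$ a (t) \ := \ \|\tau_t \|_2^2 \qquad \hbox{and} \qquad I_j \ := \ \int_0^{\infty} t^j \,\|\tau_t * J \|_2^2 \,dt \quad \hbox{for} \quad j = 0, 1. $$
By~\eqref{eq:basic} and the Cauchy--Schwarz inequality, $\|\tau_t \|_{\infty} \leq a (t/2)$.
It is therefore enough to bound~$A$ and~$a (t)$ at~$\lambda_c$.
We first show that small values of~$I_0$ and~$I_1$ force~$\lambda$ and~$A$ to be close to one, and then prove the converse.
\begin{lemma} --
\label{lem:mass}
 For all~$\lambda < \lambda_c$, we have~$\lambda - 1 \leq 2 I_0$ and~$1 - 1/A \leq 4 A^2 I_1$.
\end{lemma}
\begin{proof}
 Since~$m$ tends to zero, there is~$t$ with~$m (t) = A$.
 The right derivative of~$m$ at~$t$ is nonpositive, so Lemma~\ref{lem:pair} gives
 $$ 0 \ \geq \ m' (t) \ = \ (\lambda - 1) A - \sum_v J (v) \,\psi_t (v) \ \geq \ (\lambda - 1) A - 2 A I_0. $$
 For the second claim, note that~$E \,|\eta_t^0 \cap \eta_t^v| = \psi_t (v)$ by time reversal.
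 The set~$\eta_{2t}^0$ is the union of the~$\eta_{2t}^{x, t}$ over~$x \in \eta_t^0$, so Bonferroni's inequality gives
 $$ A \ \geq \ m (2t) \ \geq \ A^2 - \frac{1}{2} \sum_{v \neq 0} \psi_t (v)^2 \ \geq \ A^2 \,(1 - 2 \,\|G \|_2^2). $$
 Finally, $\|G \|_2^2 = \iint \|\tau_s * \tau_u * J \|_2^2 \,ds \,du \leq A^2 \iint \|\tau_{\max (s, u)} * J \|_2^2 \,ds \,du = 2 A^2 I_1$.
\end{proof}
\begin{lemma} --
\label{lem:continuity}
 Let~$\lambda_0, A_0 > 1$.
 Suppose that, for~$\lambda \in [1, \lambda_c)$, the inequalities~$\lambda \leq \lambda_0$ and~$A \leq A_0$ together imply that both are strict.
 Then~$\lambda_c \leq \lambda_0$, and~$A \leq A_0$ at~$\lambda_c$.
\end{lemma}
\begin{proof}
 By~\eqref{eq:basic}, we have~$\lambda_c \geq 1$, and~$A = 1$ when~$\lambda = 1$.
 If~$\lambda' < \lambda_c$, then~$m (t) \to 0$ uniformly over~$\lambda \leq \lambda'$, so~$A$ is continuous on~$[1, \lambda_c)$.
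 The function~$\max (\lambda - \lambda_0, A - A_0)$ is negative at~$\lambda = 1$ and does not vanish on this interval, so it stays negative.
 Now let~$\lambda \uparrow \lambda_c$ in the inequality~$m (t) \leq A_0$ for each fixed~$t$.
\end{proof}

We write~$\hat f (k) = \sum_x f (x) \,e^{i k \cdot x}$, we let~$\langle \,\cdot \,\rangle$ denote the average over~$k \in [- \pi, \pi]^d$, and we set~$\phi (k) = \exp (- |k|^2 / 6)$, where~$|k|$ is the Euclidean norm.
\begin{lemma} --
\label{lem:beckner}
 For every summable~$f$ on~$\Z^d$ and every~$q \geq 2$,
 $$ \langle \,|\hat f \phi|^q \,\rangle \ \leq \ (e / q)^{d/2} \,\|f \|_1^{q - 2} \,\|f \|_2^2. $$
\end{lemma}
\begin{proof}
 Let~$1/p + 1/q = 1$.
 Beckner's sharp Hausdorff--Young inequality~\cite{B} states that
 $$ (2 \pi)^{-d} \int_{\R^d} |\hat F (k)|^q \,dk \ \leq \ (p^{q/p} / q)^{d/2} \,\|F \|_p^q \quad \hbox{for all} \quad F \in L^p (\R^d), $$
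 where~$\hat F (k) = \int F (y) \,e^{i k \cdot y} \,dy$.
 Here~$p^{q/p} = (1 + 1 / (q - 1))^{q - 1} \leq e$.
 Take~$F$ equal to~$f (x)$ on the unit cube centered at~$x$.
 H\"older's inequality gives~$\|F \|_p^q \leq \|f \|_1^{q - 2} \,\|f \|_2^2$.
 Moreover, $\hat F$ is~$\hat f$ times the product of the factors
 $$ \frac{\sin (k_i / 2)}{k_i / 2} \ \geq \ 1 - k_i^2 / 24 \ \geq \ \exp (- k_i^2 / 6) \quad \hbox{for} \quad |k_i| \leq \pi, $$
 so~$|\hat F| \geq |\hat f \phi|$ on~$[- \pi, \pi]^d$.
\end{proof}

\noindent {\bf Arbitrary range in dimension at least seven} --
Let~$d \geq 7$ and~$b = 2L + 1$, and assume for the next two lemmas that
\begin{equation}
\label{eq:bootstrap}
  1 \ \leq \ \lambda \ \leq \ 1.002 \qquad \hbox{and} \qquad A \ \leq \ 1.006.
\end{equation}
Let~$u$ and~$U$ be the uniform distributions on~$\{-L, \ldots, L \}$ and~$\{-L, \ldots, L \}^d$.
The walk with law~$p_t$ takes steps distributed as~$U$ at rate~$\mu = \lambda \,b^d / (b^d - 1) \in [1, 1.003]$, and we have~$J \leq \mu U$.
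\begin{lemma} --
\label{lem:walk}
 We have~$\hat p_1 \leq \max (\phi, e^{-1/2})$ on~$[- \pi, \pi]^d$, and
 $$ (n - 1) \,n \,(n + 1) \,U^{*n} (0) \ \leq \ 0.005 \quad \hbox{for all} \quad n \geq 2. $$
\end{lemma}
\begin{proof}
 Recall that~$\hat u (k) = \sin (bk / 2) / (b \sin (k / 2))$.
 The Taylor series of~$\ln (\sin x / x)$ starts with~$- x^2 / 6$ and has no positive coefficient.
 Hence~$\ln \hat u (k) \leq - (b^2 - 1) k^2 / 24 \leq - k^2 / 3$ for~$|k| < 2 \pi / b$.
 For~$2 \pi / b \leq |k| \leq \pi$, we have~$|\hat u (k)| \leq 1 / (b \sin (\pi / b)) < 2/5$.
 Thus
\begin{equation}
\label{eq:fourier}
  |\hat u (k)| \ \leq \ \max \,(e^{- k^2 / 3}, 2/5) \quad \hbox{for} \quad |k| \leq \pi.
\end{equation}
 Now~$\hat p_1 \leq \exp (\hat U - 1)$, which is at most~$e^{-1/2}$ if~$\hat U \leq 1/2$.
 If~$\hat U > 1/2$, then every~$|\hat u (k_i)|$ exceeds~$1/2$, so~$\hat U \leq \phi^2$ by~\eqref{eq:fourier}, and~$\exp (\hat U - 1) \leq \hat U^{1/2} \leq \phi$.

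 For the second claim, $U^{*n} (0) \leq (u^{*n} (0))^7$.
 Direct counting gives
 $$ u^{*2} (0) = \frac{1}{b} \leq \frac{1}{3}, \qquad u^{*3} (0) = \frac{3b^2 + 1}{4b^3} \leq \frac{7}{27}, \qquad
    u^{*5} (0) \leq u^{*4} (0) = \frac{2b^2 + 1}{3b^3} \leq \frac{19}{81}. $$
 For~$n \geq 6$, the bound~\eqref{eq:fourier} gives~$u^{*n} (0) \leq \sqrt{3 / (4 \pi n)} + (2/5)^n \leq 1 / (2 \sqrt n)$.
 The left-hand side of the claim is then at most~$0.0028$ for~$n = 2$, at most~$0.0019$ for~$n = 3$, at most~$0.0047$ for~$n = 4, 5$, and at most~$1 / (128 \sqrt n) \leq 0.0032$ for~$n \geq 6$.
\end{proof}
\begin{lemma} --
\label{lem:decay}
 Under~\eqref{eq:bootstrap}, we have~$a (t) \leq C (1 + t)^{-3.03}$, $I_0 \leq 0.00095$ and~$I_1 \leq 0.0013$.
\end{lemma}
\begin{proof}
 By~\eqref{eq:basic}, $\tau_{25 (t + 1)} \leq e^{0.05} \,(\tau_t * p_1)^{*25}$.
 Parseval's identity, Lemma~\ref{lem:walk} and Lemma~\ref{lem:beckner} with~$q = 50$ give
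\begin{equation}
\label{eq:recursion}
  \begin{array}{rcl}
  a (25 (t + 1)) & \leq & e^{0.1} \,\langle \,|\hat \tau_t|^{50} \,(\phi^{50} + e^{-25}) \,\rangle \vspace*{4pt} \\
                 & \leq & e^{0.1} \,A^{48} \,((e / 50)^{7/2} + e^{-25}) \,a (t) \ \leq \ 0.9 \times 25^{-3} \,a (t), \end{array}
\end{equation}
 since~$e^{0.1} A^{48} \leq 1.48$ and~$(e / 50)^{7/2} + e^{-25} \leq 3.75 \times 10^{-5}$.

 To start the recursion, let~$Z_t$ be a Poisson variable with mean~$2 \mu t$.
 Lemma~\ref{lem:walk} and~$U (0) \leq 3^{-7}$ imply that~$(n + 1)(n + 2)(n + 3) \,U^{*n} (0) \leq 0.05$ for all~$n \geq 1$.
 Hence
 $$ \|p_t \|_2^2 \ = \ E \,U^{*Z_t} (0) \ \leq \ e^{-2t} + 0.05 \,(2t)^{-3} \ \leq \ 0.0063 \,t^{-3} \quad \hbox{for} \quad t \geq 10. $$
 For~$10 \leq t \leq 275$, we have~$a (t) \leq e^{1.1} \,\|p_t \|_2^2$ and~$t + 2 \leq 1.2 \,t$, so
\begin{equation}
\label{eq:cubic}
  a (t) \ \leq \ 0.033 \,(t + 2)^{-3}.
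\end{equation}
 Every~$t > 275$ can be written as~$25 (s + 1)$ with~$s > 10$, and then~$t + 2 \leq 25 (s + 2)$.
 So~\eqref{eq:recursion} extends~\eqref{eq:cubic} to all~$t \geq 10$ by induction.
 Since~$0.9 \leq 25^{-0.03}$, the same induction gives~$a (t) \leq C (1 + t)^{-3.03}$.

 We split the integrals~$I_0$ and~$I_1$ at~$t = 100$.
 By~\eqref{eq:basic} and~\eqref{eq:cubic},
 $$ \|\tau_t * J \|_2^2 \ \leq \ \left\{\begin{array}{ll}
     e^{0.4} \,\mu^2 \,E \,U^{*(Z_t + 2)} (0) & \hbox{for} \ t \leq 100, \vspace*{2pt} \\
     0.034 \,t^{-3} & \hbox{for} \ t \geq 100. \end{array} \right. $$
 The integrals of~$P (Z_t = n)$ and~$t \,P (Z_t = n)$ over~$t \geq 0$ are~$1 / (2 \mu)$ and~$(n + 1) / (2 \mu)^2$.
 Lemma~\ref{lem:walk} and two telescoping sums give
 $$ \sum_{n \geq 2} U^{*n} (0) \ \leq \ 0.00125 \qquad \hbox{and} \qquad \sum_{n \geq 2} (n - 1) \,U^{*n} (0) \ \leq \ 0.0025. $$
 Using~$e^{0.4} \leq 1.5$, we obtain
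 $$ \begin{array}{rcl}
    I_0 & \leq & 1.5 \times (1.003 / 2) \times 0.00125 + 0.017 \times 10^{-4} \ \leq \ 0.00095, \vspace*{3pt} \\
    I_1 & \leq & 1.5 \times (1/4) \times 0.0025 + 0.034 \times 10^{-2} \ \leq \ 0.0013, \end{array} $$
 as claimed.
\end{proof}

If~$\lambda < \lambda_c$ and~\eqref{eq:bootstrap} holds, Lemmas~\ref{lem:mass} and~\ref{lem:decay} give~$\lambda \leq 1.0019$ and~$1 - 1/A \leq 0.0053$, so~$A \leq 1.0054$.
By Lemma~\ref{lem:continuity}, \eqref{eq:bootstrap} holds at~$\lambda_c$.
Lemma~\ref{lem:decay}, whose proof did not use subcriticality, then yields the first part of Theorem~\ref{th:two-point}. \medskip

\noindent {\bf Nearest neighbor interactions} --
Here we assume that~$1 \leq \lambda \leq 1 + d^{-1/2}$ and~$A \leq 2$, with~$d$ large, and the constants do not depend on~$d$.
Since~$1 - \cos k \geq k^2 / 5$ on~$[- \pi, \pi]$, we have~$\hat p_t (k) \leq \exp (- t |k|^2 / (5d))$.
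In particular, $\hat p_d \leq \phi$.
As in~\eqref{eq:recursion}, but with~$q = 4$,
\begin{equation}
\label{eq:nearest}
  a (2 (t + d)) \ \leq \ 4 \,e^{4 \sqrt d} \,(e / 4)^{d/2} \,a (t) \ \leq \ a (t) / 16.
\end{equation}
For~$t \leq 4d$, integrating one coordinate at a time gives~$\langle \hat p_t^4 \rangle \leq \langle \hat p_t^2 \rangle \leq e^{-ct}$.
Also~$\langle \hat J^4 \rangle = J^{*4} (0) \leq C / d^2$.
By~\eqref{eq:basic} and the Cauchy--Schwarz inequality, with a smaller~$c$,
$$ a (t) \ \leq \ e^{-ct} \qquad \hbox{and} \qquad \|\tau_t * J \|_2^2 \ \leq \ C d^{-1} \,e^{-ct} \quad \hbox{for} \quad t \leq 4d. $$
Starting from the interval~$[d, 4d]$, the recursion~\eqref{eq:nearest} gives
$$ a (t) \ \leq \ e^{-cd} \,(6d)^4 \,(t + 2d)^{-4} \quad \hbox{for all} \quad t \geq d. $$
Hence~$I_0 + I_1 \leq C / d$.
For large~$d$, Lemmas~\ref{lem:mass} and~\ref{lem:continuity} show that our assumptions hold at~$\lambda_c$, and the last display gives~\eqref{eq:H} with~$\alpha = 4$.
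This proves Theorem~\ref{th:two-point} and, with Theorem~\ref{th:criterion}, also Theorem~\ref{th:immunity}.


\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} {\bf 63} 817--835.

\bibitem{AJ} M. Aizenman and P. Jung (2007). On the critical behavior at the lower phase transition of the contact process. \emph{ALEA} {\bf 3} 301--320.

\bibitem{AN} M. Aizenman and C. M. Newman (1984). Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} {\bf 36} 107--143.

\bibitem{BEP} M. T. Barlow, S. N. Evans and E. A. Perkins (1991). Collision local times and measure-valued processes. \emph{Canad. J. Math.} {\bf 43} 897--938.

\bibitem{BW} D. J. Barsky and C. C. Wu (1998). Critical exponents for the contact process under the triangle condition. \emph{J. Stat. Phys.} {\bf 91} 95--124.

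\bibitem{B} W. Beckner (1975). Inequalities in Fourier analysis. \emph{Ann. of Math.} {\bf 102} 159--182.

\bibitem{BGS} J. van den Berg, G. Grimmett and R. B. Schinazi (1998). Dependent random graphs and spatial epidemics. \emph{Ann. Appl. Probab.} {\bf 8} 317--336.

\bibitem{BK} J. van den Berg and H. Kesten (1985). Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} {\bf 22} 556--569.

\bibitem{BG} C. Bezuidenhout and G. Grimmett (1991). Exponential decay for subcritical contact and percolation processes. \emph{Ann. Probab.} {\bf 19} 984--1009.

\bibitem{BC} S. G. Bobkov and G. P. Chistyakov (2015). Entropy power inequality for the R\'enyi entropy. \emph{IEEE Trans. Inform. Theory} {\bf 61} 708--714.

\bibitem{CHK} L.-C. Chen, S. Handa and Y. Kamijima. Mean-field behavior of nearest-neighbor oriented percolation on the BCC lattice above~$8 + 1$ dimensions. arXiv:2106.14211.

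\bibitem{CBA} S. J. Court, R. A. Blythe and R. J. Allen (2013). Parasites on parasites: coupled fluctuations in stacked contact processes. \emph{Europhys. Lett.} {\bf 101} 50001.

\bibitem{DM} A. Deshayes and R. Marchand. The contact process can survive on a slightly subcritical dynamical percolation cluster. arXiv:2602.19794.

\bibitem{DMPS} H. Duminil-Copin, A. Markar, R. Panis and G. Slade. A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438.

\bibitem{DP} H. Duminil-Copin and R. Panis. An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions~$d > 6$. \emph{Probab. Theory Related Fields}.

\bibitem{FL} E. Foxall and N. Lanchier. Generalized stacked contact process with variable host fitness. arXiv:1511.01184.

\bibitem{HUVV} M. Hil\'ario, D. Ungaretti, D. Valesin and M. E. Vares (2022). Results on the contact process with dynamic edges or under renewals. \emph{Electron. J. Probab.} {\bf 27}.

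\bibitem{HH} R. van der Hofstad and M. Holmes (2013). The survival probability and~$r$-point functions in high dimensions. \emph{Ann. of Math.} {\bf 178} 665--685.

\bibitem{HS} R. van der Hofstad and A. Sakai (2004). Gaussian scaling for the critical spread-out contact process above the upper critical dimension. \emph{Electron. J. Probab.} {\bf 9} 710--769.

\bibitem{LZ} N. Lanchier and Y. Zhang (2016). Some rigorous results for the stacked contact process. \emph{ALEA} {\bf 13} 193--222. arXiv:1410.3842.

\bibitem{Li} T. M. Liggett (1999). \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, Berlin.

\bibitem{LR} A. Linker and D. Remenik (2020). The contact process with dynamic edges on~$\Z$. \emph{Electron. J. Probab.} {\bf 25}.

\bibitem{Ma} R. Ma. Complete convergence theorem for a two-level contact process. arXiv:1904.08401.

\bibitem{N} C. M. Newman (1986). Some critical exponent inequalities for percolation. \emph{J. Stat. Phys.} {\bf 45} 359--368.

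\bibitem{S} A. Sakai (2001). Mean-field critical behavior for the contact process. \emph{J. Stat. Phys.} {\bf 104} 111--143.

\end{thebibliography}

\end{document}
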